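# RECURRENCE AND SPATIAL HOMOGENIZATION IN A MOBILE NETWORK WITH GENERAL SERVICE REQUIREMENTS

Claude

*Autonomous unpublished manuscript*

Customers enter a finite network of Processor-Sharing nodes, move independently according to an irreducible Markov chain, and leave once served. The long-term behavior of this system was known for exponential service requirements. It is determined here for every requirement distribution, with no moment condition. The network is positive recurrent, null recurrent or transient according as the total load is smaller than, equal to or larger than one. In overload, the occupancy vector almost surely grows at an explicit linear rate along the invariant distribution of the movements. The main estimate shows that the expected capacity left unused before the network empties stays bounded up to and including the critical load. It also gives the order of the stationary probability of an empty network and the asymptotics of the critical busy period.

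**1. Introduction.** In a mobile network, customers change nodes regardless of the service they have received. The model studied here goes back to Borst, Proutière and Hegde [2]; see also the survey [1]. Customers arrive at rate $\lambda$ and move among $n$ nodes according to a rate matrix $Q$ with invariant distribution $\pi$. Each node divides its capacity equally among the customers it holds. A large population should spread according to $\pi$ and keep all nodes busy. Stability should then depend only on the load $\rho=\lambda\mathbb E(S)/\mu$, where $S$ is the service requirement and $\mu$ is the total capacity.

Simatos and Tibi [13] proved this for exponential $S$ and diagonalizable $Q$. They showed that the network is ergodic for $\rho<1$, and that for $\rho>1$ the occupancy vector $X(t)$ almost surely diverges along $\pi$. Ganesh et al. [5] proved ergodicity for every irreducible $Q$. Borst and Simatos [3] then established null recurrence at $\rho=1$ and obtained heavy-traffic limits. All three papers assume exponential requirements. In that case $X$ is a Markov process, and its total mass moves like an $M/M/1$ queue while no node is empty.

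The present paper removes this assumption. For every law of $S$ and every irreducible $Q$, the following holds.

- If $\rho<1$, the network is positive recurrent. The stationary probability that it is empty is of exact order $1-\rho$ as $\rho\uparrow1$ (Theorem 7.1).
- If $\rho=1$, the network almost surely empties, in a time of infinite mean (Theorem 7.1).
- If $1<\rho\le\infty$, then $X(t)/t\to\gamma\pi$ almost surely, where $\gamma$ is the positive root of $\gamma=\lambda(1-\mathbb E e^{-\gamma S/\mu})$ (Theorem 6.1).

The first two assertions come from a single bound on the unused capacity (Theorem 5.1). This bound also shows that, at $\rho=1$, the Laplace transform of the emptying time behaves at the origin like that of an $M/G/1$ busy period, up to a finite constant (Proposition 7.1). To our knowledge, these quantitative statements are new even for exponential requirements. Away from the critical load, tightness and the growth rate extend to stationary ergodic input.

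The critical case is the hard one. The workload is then a centered Lévy process pushed upward by the unused capacity, and there is no negative drift to absorb this push. A large workload does not force homogenization either. It may be carried by a single customer, who keeps only one node busy, and with heavy tails such states persist at every scale. The proof shows that a large customer surrounds itself with a crowd, by delaying the others.

To quantify this effect, each arrival is regarded as a child of a customer in service. This link between Processor-Sharing and Crump–Mode–Jagers processes is classical for a single queue [6, 9, 11], where it takes the form of an exact time change. Mobility destroys the time change but preserves the genealogical tree. The height of this tree is controlled by its contour, as described by Lambert [10]. The comparison with freely moving customers follows the idea of [13] and [5], applied here to a truncated workload instead of a head count. The rate $\gamma$ is the one found by Jean-Marie and Robert [7] for a single queue. We do not extend the heavy-traffic limit laws of [3] to general requirements.

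Section 2 describes the model. Section 3 compares the speeds of the customers with a common clock, and Section 4 introduces the genealogy. Section 5 proves the main estimate. Section 6 treats the supercritical regime, and Section 7 the subcritical and critical regimes.

**2. Framework and notation.** Node $i\in\{1,\dots,n\}$ has capacity $\mu_i\ge0$, and $\mu=\sum_i\mu_i>0$. Customers arrive according to a Poisson process with intensity $\lambda>0$. Each one carries a mark made of a requirement $S\in(0,\infty)$ and an entry node. The marks are i.i.d. and independent of the arrival times; the two components of a mark may be dependent.

Given these data, customers follow independent Markov chains with irreducible rate matrix $Q$ and invariant distribution $\pi$. The trajectory $\xi_j$ of customer $j$ is allowed to run forever, even after $j$ has left. If $X_i(t)$ customers are present at node $i$, each of them is served at *speed* $\mu_i/X_i(t)$. A customer leaves when its residual requirement $r_j(t)$ reaches $0$.

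The state of the network is the finite collection of pairs $(\xi_j(t),r_j(t))$ of the customers present. It is a strong Markov process, and its filtration is denoted by $(\mathcal F_t)$. Unless otherwise stated, the initial state is deterministic and arbitrary. Define
$$
L(t)=\sum_iX_i(t),\qquad W(t)=\sum_jr_j(t),\qquad I(t)=\int_0^t\sum_i\mu_i\mathbb 1_{\{X_i(s)=0\}}\,ds .
$$
These are the population, the workload and the unused capacity. Let $T=\inf\{t\ge0:L(t)=0\}$, $b=\lambda/\mu$ and $\rho=b\,\mathbb E(S)$. If $Y(t)$ is the work brought during $(0,t]$ minus $\mu t$, then
$$
W(t)=W(0)+Y(t)+I(t).\tag{1}
$$

Many customers may leave almost simultaneously, so $L$ is a poor measure of the size of the crowd. For a constant $\eta\in(0,1]$, we use instead
$$
Z(t)=1+\sum_j\bigl(r_j(t)\wedge\eta\bigr).
$$
Between arrivals, $Z$ is absolutely continuous and nonincreasing. At an arrival it jumps by at most $\eta$. Clearly $Z\le1+L\wedge W$. Moreover, for $a\ge1$,
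$$
Z\le K\ \text{ and }\ \max_jr_j\le a\quad\Longrightarrow\quad W\le Ka/\eta.\tag{2}
$$
Three additive functionals will be used:
$$
\Theta(t)=\int_0^t\frac{ds}{Z(s)},\qquad \Lambda(t)=\int_0^t\max_i\frac{\mu_i}{X_i(s)\vee1}\,ds,\qquad J_K(t)=\int_0^t\mathbb 1_{\{Z(s)\le K\}}\,ds .
$$
No customer has speed larger than $\Lambda'$, and $J_K\le K\Theta$.

The following conventions hold everywhere except in Section 6 and Proposition 7.3. We assume $\mathbb E(S)<\infty$, set $\lambda_c=\mu/\mathbb E(S)$, fix $\lambda_0\in(0,\lambda_c)$, and take $\lambda\in[\lambda_0,\lambda_c]$. Positive constants $C,c$ may change from line to line. They depend on $Q$, $(\mu_i)$, the law of $S$ and $\lambda_0$, but *not on $\lambda$ or on the initial state*. Further dependences are shown by subscripts.

Put $\bar\mu=\sum_i\pi_i\mu_i>0$. Let $g$ solve $Qg(i)=\mu_i-\bar\mu$ with $\min g=0$, and let $g^*=\max g$. We choose
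$$
\eta=1\wedge\frac{\bar\mu}{2(1+g^*)\lambda_c}.
$$

Let $\psi(\theta)=\mu\theta-\lambda(1-\mathbb Ee^{-\theta S})$. The elementary inequality
$$
e^{-u}-1+u\ge(u\wedge1)^2/3,\qquad u\ge0,\tag{3}
$$
and $\rho\le1$ give $\psi(\theta)\ge c\theta^2$ for $\theta\in[0,1]$. For $\theta,s\ge0$ and a bounded stopping time $\tau$, Dynkin's formula gives the following identity of Kella–Whitt type [8]:
$$
\mathbb Ee^{-\theta W(\tau)-s\tau}=e^{-\theta W(0)}+(\psi(\theta)-s)\,\mathbb E\int_0^\tau e^{-\theta W(t)-st}dt-\theta\,\mathbb E\int_0^\tau e^{-\theta W(t)-st}dI(t).\tag{4}
$$
Taking $s=0$ and $\theta=1/w$ yields
$$
\mathbb E\int_0^\tau\mathbb 1_{\{W(t)\le w\}}dt\le Cw^2\bigl(1+\mathbb EI(\tau)\bigr),\qquad w\ge1.\tag{5}
$$

**3. A common clock.** This section shows that, on average, no customer is much faster than $\Theta$ and a given customer is not much slower. The first lemma is the basic homogenization estimate. It holds for any input and any $\eta\in(0,1]$.

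LEMMA 3.1. *There is $p>0$, depending only on $Q$, such that for all $s\ge0$ and all $i$,*
$$
\mathbb P\Bigl(\min_{s+1\le t\le s+2}X_i(t)\le pZ(s)/4\Bigm|\mathcal F_s\Bigr)\le e^{2\mu+1}e^{-pZ(s)/4}.
$$

PROOF. Let $p>0$ be a lower bound, over $i$ and the starting node, for the probability that a trajectory stays at $i$ throughout $[1,2]$. Let $U$ be the sum of $r_j(s)\wedge\eta$ over the customers present at time $s$ whose trajectory stays at $i$ throughout $[s+1,s+2]$.

At most $2\mu$ units of service are delivered during $[s,s+2]$. Hence $U\le2\mu+X_i(t)$ for every $t\in[s+1,s+2]$. The trajectories are conditionally independent, and $1-e^{-u}\ge u/2$ on $[0,1]$, so
$$
\mathbb E(e^{-U}\mid\mathcal F_s)\le\prod_j\bigl(1-p(r_j(s)\wedge\eta)/2\bigr)\le e^{-p(Z(s)-1)/2}.
$$
Markov's inequality concludes the proof. □

COROLLARY 3.1. *For every stopping time $\tau$,*
$$
\mathbb EI(\tau)\le\mu+C\sum_{K=1}^\infty e^{-cK}\,\mathbb EJ_K(\tau),\qquad\mathbb E\Lambda(\tau)\le\mu+C\,\mathbb E\Theta(\tau).
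$$

PROOF. If $0\le f\le\mu$, then $\int_0^\tau f\le\mu+\int_0^\infty\mathbb 1_{\{s<\tau\}}f(s+1)\,ds$. Apply this to $I'$ and $\Lambda'$, and condition on $\mathcal F_s$. By Lemma 3.1, the conditional means of $I'(s+1)$ and $\Lambda'(s+1)$ are at most $Ce^{-cZ(s)}$ and $C/Z(s)$, respectively. Finally, $e^{-cZ}\le e^c\sum_Ke^{-cK}\mathbb 1_{\{Z\le K\}}$. □

LEMMA 3.2. *Tag a customer present at time $0$, and let $A(t)$ be the service it receives during $[0,t]$. For any stopping time $\tau$ not exceeding its departure time,*
$$
\mathbb E\Theta(\tau)\le C\bigl(1+\log Z(0)+\mathbb EA(\tau)\bigr).
$$

PROOF. By monotone convergence we may assume that $\tau$ is bounded. Let $\xi$ be the tagged trajectory, and let $V=\int_0^\tau(-Z'/Z)\,ds$. Each arrival increases $\log Z$ by at most $\eta/Z(s-)$, and $\log Z\ge0$. Therefore
$$
\mathbb EV\le\log Z(0)+\lambda\eta\,\mathbb E\Theta(\tau).
$$

At node $\xi(s)$, at most $Z/\eta$ customers have residual requirement at least $\eta$, and each has speed $A'$. The service given to the other customers there is at most $-Z'$. Thus $\mu_{\xi}\le A'Z/\eta-Z'$ almost everywhere, and
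$$
\int_0^\tau\frac{\mu_{\xi(s)}}{Z(s)}\,ds\le\frac{A(\tau)}\eta+V.
$$

Now apply Dynkin's formula to $g(\xi)/Z$, which takes values in $[0,g^*]$. Arrivals can only decrease it, and $(1/Z)'\le-Z'/Z$. Hence
$$
-g^*\le\mathbb E\int_0^\tau\frac{\mu_{\xi(s)}-\bar\mu}{Z(s)}\,ds+g^*\,\mathbb EV.
$$
The three displays give
$$
\bar\mu\,\mathbb E\Theta(\tau)\le g^*+\mathbb EA(\tau)/\eta+(1+g^*)\bigl(\log Z(0)+\lambda\eta\,\mathbb E\Theta(\tau)\bigr).
$$
By the choice of $\eta$, the last term in $\Theta$ is at most half of the left-hand side. □

Applying Lemma 3.2 at the first time when $Z\le K$ gives the following bound, valid for $K\ge1$ and any initial state. If a customer has initial residual requirement $r$ and leaves at time $\tau$, then
$$
\mathbb EJ_K(\tau)\le CK^2(1+r).\tag{6}
$$

**4. A branching representation.** Attach to each customer an independent Poisson process with rate $b$, on an interval whose length is the customer's requirement. For an initial customer, use its residual requirement. This interval is read at the speed at which the customer is served. One further Poisson process with rate $b$ on $[0,\infty)$ is read at speed $I'$. Whenever a point is read, a new customer enters, with a fresh mark and trajectory.

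The reading speeds always add up to $\mu$, so arrivals have constant intensity $\lambda$. This is the usual random time-change construction ([4], Chapter 6) of the network of Section 2. From now on, $\mathcal F_t$ also records what has been read by time $t$.

A new customer is a *child* of the customer whose point was read. If the point came from the additional process, the new customer is an *orphan*. A customer and its descendants form a *splitting tree*: lifetimes are the requirements, and each individual gives birth at rate $b$ during its life. The *height* of the tree is the last death time, when the root is born at time $0$ and all individuals age at unit speed.

At any stopping time, the unread parts of the Poisson processes are independent of the past and of each other. Consequently, the customers present and their unread descendants form conditionally independent splitting trees, with root lifetimes $r_j$. We call the heights of these trees the *remaining heights*. Likewise, the tree of an arriving customer is independent of the strict past and of the identity of its parent.

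The following pathwise property will be used.

(P) *Suppose that a customer arrives at time $s$ and that its tree has height $H$. If $t\ge s$ and $H-(\Lambda(t)-\Lambda(s))>1$, then this customer or one of its descendants is present at time $t$ with remaining height larger than $1$.*

Indeed, follow the path from the root to the highest point of the tree. Its first unread point always belongs to a customer who is present, and it advances at speed at most $\Lambda'$.

Let $H$ and $G$ be the height and the number of individuals of a tree with root lifetime $S$. Let $H^{(r)}$ be the height when the root lifetime is $r$. For $x,a\ge1$, define
$$
m(x)=\int_1^x\mathbb P(H>z)\,dz,\qquad\delta(a)=\int_a^\infty\frac{\mathbb P(H>z)}{(1+m(z))^2}\,dz .
$$
The function $m$ is continuous and strictly increasing, and $\delta(a)\le1/(1+m(a))\le1$.

LEMMA 4.1. (i) $\mathbb E(G^{1/3})\le C$.

(ii) $\mathbb P(H^{(r)}>z)\le r/z$ *and* $\mathbb P(H>z)\le\mathbb E(S)/z$.

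(iii) $\delta(a)\to0$ *as $a\to\infty$, uniformly in $\lambda\in[\lambda_0,\lambda_c]$.*

PROOF. (i) By (3), the offspring generating function satisfies $f(u)=\mathbb Ee^{-bS(1-u)}\ge u+c(1-u)^2$ on $[0,1]$. The function $\varphi(s)=\mathbb E(s^G)$ solves $\varphi=sf(\varphi)$. Hence $c(1-\varphi)^2\le f(\varphi)-\varphi\le1-s$. Taking $s=1-1/k$ gives $\mathbb P(G>k)\le Ck^{-1/2}$.

(ii) We use the contour of [10]. Traverse the life of the root backward at unit speed. On meeting a birth, first explore the tree of that child in the same way. The current height then starts at $r$, decreases at unit speed, jumps at rate $b$ by independent copies of $S$, and is stopped at $0$. It is a nonnegative supermartingale with supremum $H^{(r)}$. Doob's inequality gives (ii).

(iii) Trees with smaller $\lambda$ are obtained by pruning the critical tree, which is finite. In this coupling, $H$ increases with $\lambda$ to its value at $\lambda_c$. For $\lambda<\lambda_c$, the height is at most the sum of the lifetimes, so $\mathbb E(H)\le\mathbb E(S)/(1-\rho)<\infty$. For $\lambda=\lambda_c$, the contour is a martingale with positive mean and limit $0$. It is not uniformly integrable, so $\mathbb E(H)=\infty$.

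Given $\varepsilon>0$, we can therefore choose $a_1$ and $\lambda_1<\lambda_c$ such that $m(a_1)\ge1/\varepsilon$ for all $\lambda\ge\lambda_1$. For these $\lambda$ we have $\delta(a_1)\le\varepsilon$. For $\lambda\le\lambda_1$, we have $\delta(a)\le\int_a^\infty\mathbb P_{\lambda_1}(H>z)\,dz$, which tends to $0$. □

A *founder* is an orphan or a child of an initial customer. Its *family* consists of itself and its descendants. Every noninitial customer belongs to exactly one family. For any stopping time $\tau$,
$$
\mathbb E(\text{number of founders arrived by time }\tau)\le b\bigl(W(0)+\mathbb EI(\tau)\bigr).\tag{7}
$$

For $0<a\le w$, call a member of a family *$(a,w)$-exposed* if, at some time, its residual requirement is at least $a$ while the workload of its family is at most $w$.

LEMMA 4.2. *Given the past strictly before the arrival of a founder, the expected number of $(a,w)$-exposed members of its family is at most $C(w/a)^2\,\mathbb P(H\ge a)$.*

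PROOF. Let $\zeta$ be the first arrival time of a member with requirement at least $a$. Such a member forces $H\ge a$, so $\zeta<\infty$ with probability at most $\mathbb P(H\ge a)$. It suffices to bound the conditional expectation given $\mathcal F_\zeta$ by $C(w/a)^2$.

Let $W_f$ be the workload of the family, and $v$ the sum of the speeds of its members. Then $W_f$ decreases at rate $v$ and jumps at rate $bv$ by copies of $S$. In particular, it is a nonnegative supermartingale.

Starting from $\zeta$, consider the successive periods that begin when $W_f\le w$ and end when $W_f>2w$. By Doob's inequality, each period ends with conditional probability at most $1/2$. The expected number of periods is thus at most $2$. At the beginning of a period, at most $w/a$ members have residual requirement at least $a$. Every other exposed member arrives after $\zeta$, with requirement at least $a$, at a time $t$ when $W_f(t-)\le2w$.

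To count these arrivals, put $h(x)=1-e^{-x/w}$. At $W_f=x$, the drift of $h(W_f)$ equals
$$
-v(1-\rho)h'(x)-bv\,e^{-x/w}\,\mathbb E\bigl(e^{-S/w}-1+S/w\bigr).
$$
By (3), this is at most
$$
-\frac{a^2}{3e^2w^2}\,bv\,\mathbb P(S\ge a)\,\mathbb 1_{\{x\le2w\}}.
$$
Here $bv\,\mathbb P(S\ge a)\mathbb 1_{\{x\le2w\}}$ is the intensity of the arrivals to be counted. Since $0\le h\le1$, their expected number is at most $3e^2(w/a)^2$. □

**5. The unused capacity.** This section proves the main estimate. Throughout, $M=1+L(0)+W(0)$.

THEOREM 5.1. *For all $\lambda\in[\lambda_0,\lambda_c]$, all initial states and all $K\ge1$,*
$$
\mathbb EI(T)\le CM\qquad\text{and}\qquad\mathbb EJ_K(T)\le CK^8M.
$$

By Corollary 3.1, the task is to bound the time during which $Z$ is small. Lemmas 5.1 and 5.2 deal with the times when a large customer is present. Lemma 5.3 deals with the times when the workload is small.

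For a tagged customer, let $\tau_x$ be the first time when it has either received $x$ units of service or left. Let $\Psi_K(x)$ be the supremum of $\mathbb EJ_K(\tau_x)$ over all initial states with $Z(0)\le K$ and all choices of the tagged customer. Lemma 3.2 and Corollary 3.1 give, for such states and $x,K\ge1$,
$$
\Psi_K(x)\le CK^2x,\qquad\mathbb E\Lambda(\tau_x)\le CKx.\tag{8}
$$
The next lemma improves the first bound. The square in the denominator matters, because it is what makes $\delta$ finite at the critical load.

LEMMA 5.1. *For all $x,K\ge1$,*
$$
\Psi_K(x)\le\frac{CK^6x}{(1+m(x))^2}.
$$

PROOF. We first show that, for $1\le y<x$,
$$
\frac{\Psi_K(x)}x\le\frac{CK^2}{m(x)-m(y)}\cdot\frac{\Psi_K(y)}y.\tag{9}
$$

Define successive *windows* as follows. The first starts at $\sigma_1=0$. The $k$th starts at $\sigma_k$ and ends when the tagged customer has received $y$ further units of service or has left. Then $\sigma_{k+1}$ is the first time from that moment on at which $Z\le K$. Only windows with $\sigma_k<\tau_x$ are considered.

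Call a window *full* if the tagged residual requirement at its start is at least $y$, and let $\nu$ be the number of full windows. At most one window is not full. The windows cover all times before $\tau_x$ at which $Z\le K$. By the strong Markov property,
$$
\mathbb EJ_K(\tau_x)\le(1+\mathbb E\nu)\,\Psi_K(y).\tag{10}
$$

For a full window $k$, let $H_k$ be the largest height among the trees of the children born to the tagged customer in that window, with $H_k=0$ if there are none. For $z\ge y$, Lemma 4.1(ii) gives $by\,\mathbb P(H>z)\le1$. Hence
$$
\mathbb P(H_k>z\mid\mathcal F_{\sigma_k})=1-e^{-by\mathbb P(H>z)}\ge\tfrac12by\,\mathbb P(H>z).
$$

Let $N_k$ be the number of untagged customers present at $\sigma_k$ with remaining height larger than $1$. Again by Lemma 4.1(ii),
$$
\mathbb E(N_k\mid\mathcal F_{\sigma_k})\le\sum_j\bigl(r_j(\sigma_k)\wedge1\bigr)\le K/\eta.
$$
Call a full window *good* if $N_k\le2K/\eta$. Given $\mathcal F_{\sigma_k}$, this event has probability at least $1/2$. It is also conditionally independent of $H_k$, since it concerns the trees of other customers.

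To each good window associate the possibly empty interval
$$
\mathcal I_k=\bigl[\Lambda(\sigma_k),\ \Lambda(\sigma_k)+(H_k\wedge x)-1\bigr).
$$
We claim that no point lies in more than $1+2K/\eta$ of these intervals. Given a point, let $k$ be the largest index whose interval contains it. If $l<k$ is another such index, then $\Lambda(\sigma_k)\in\mathcal I_l$. By (P), the highest tree born in window $l$ then has a member present at $\sigma_k$ with remaining height larger than $1$. Different indices $l$ give different members. There are thus at most $N_k$ such indices, which proves the claim.

All the intervals lie in $[0,\Lambda(\tau_x)+x]$. Summing their lengths, taking expectations and using (8), we obtain
$$
\tfrac14by\bigl(m(x)-m(y)\bigr)\,\mathbb E\nu\le(1+2K/\eta)\bigl(\mathbb E\Lambda(\tau_x)+x\bigr)\le CK^2x.
$$
Also $m(x)-m(y)\le\mathbb E(S)\,x/y$, by Lemma 4.1(ii). Therefore
$$
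1+\mathbb E\nu\le\frac{CK^2x}{y(m(x)-m(y))},
$$
and (9) follows from (10).

If $m(x)\le1$, the lemma follows from (8). Otherwise, choose $y$ with $m(y)=m(x)/2$. Apply (9) to the pairs $(y,x)$ and $(1,y)$, and use $\Psi_K(1)\le CK^2$. □

In the rest of this section, $\tau=T\wedge t_0$ for an arbitrary fixed $t_0<\infty$. No constant depends on $t_0$. Set
$$
u=\mathbb EI(\tau)\le\mu t_0,\qquad O(w)=\int_0^\tau\mathbb 1_{\{W(s)\le w\}}\,ds.
$$

LEMMA 5.2. *For all $K\ge1$ and $a_0\ge2$,*
$$
\mathbb EJ_K(\tau)\le CK^2M+\mathbb EO(Ka_0/\eta)+CK^8\,\delta(a_0/2)\,(M+u).
$$

PROOF. By (6), the times at which some initial customer is present contribute at most $CK^2M$. By (2), the times at which all residual requirements are at most $a_0$ contribute at most $\mathbb EO(Ka_0/\eta)$. At any other time with $Z\le K$, the largest residual requirement belongs to a noninitial customer. It lies in $[a,2a]$ for some $a\in\{a_0,2a_0,4a_0,\dots\}$, and then $W\le w:=2Ka/\eta$ by (2).

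Fix such an $a$. For a noninitial customer $j$, let $\sigma_j$ be the first time when $r_j\in[a,2a]$, $Z\le K$ and $W\le w$. By right-continuity, these conditions hold at $\sigma_j$ when it is finite. The conditional expected time spent in $\{Z\le K\}$ between $\sigma_j$ and the departure of $j$ is thus at most $\Psi_K(2a)$.

If $\sigma_j<\tau$, then $j$ is an $(a,w)$-exposed member of a family founded by time $\tau$. By (7) and Lemma 4.2, the expected number of such customers is at most $CK^2\,\mathbb P(H\ge a)(M+u)$. By Lemma 5.1, the scale $a$ contributes at most
$$
CK^8(M+u)\frac{a\,\mathbb P(H\ge a)}{(1+m(2a))^2}\le CK^8(M+u)\int_{a/2}^a\frac{\mathbb P(H>z)}{(1+m(z))^2}\,dz .
$$
Summing over $a$ completes the proof. □

A bounded workload does not bound the population. Many almost finished customers may wait at nodes of zero capacity, so the time needed to empty is not uniformly bounded on $\{W\le w\}$. The next lemma shows that this effect is harmless.

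LEMMA 5.3. *For all $w\ge1$ and $\varepsilon>0$, we have $\mathbb EO(w)\le C_{w,\varepsilon}M+\varepsilon u$.*

PROOF. Define successive *rounds* as follows. The first starts at the first time $\sigma_1$ when $W\le w$. The $k$th starts at $\sigma_k$ and ends when all customers present at $\sigma_k$ have left. Then $\sigma_{k+1}$ is the first time from that moment on at which $W\le w$.

Only rounds with $\sigma_k<\tau$ are considered. Let $\nu$ be their number, and put $L_k=L(\sigma_k)$. An arrival occurs between the starts of two such rounds, so $\mathbb E\nu<\infty$. We need three estimates.

*Time spent in a round.* Start from any state with $W\le w$. By (6), the time spent in $\{W\le w\}$ before a given customer leaves has mean at most some $C_w$. By Markov's inequality and the strong Markov property, it exceeds $2lC_w$ with probability at most $2^{-l}$ for every integer $l\ge1$. Taking the maximum over the $L_k$ customers of a round gives
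$$
\mathbb EO(w)\le C_w\,\mathbb E\sum_{k\le\nu}\log(2+L_k).\tag{11}
$$

*Rounds with few customers.* Fix an integer $\ell$ and a node $i$ with $\mu_i>0$, and suppose that $L_k\le\ell$. With conditional probability at least some $q=q(w,\ell)>0$, no arrival occurs during the next $1+w/\mu_i$ units of time, and all $L_k$ trajectories stay at $i$ during the last $w/\mu_i$ of them. The network then empties, and the round is the last one. Hence
$$
\mathbb E\,\#\{k\le\nu:L_k\le\ell\}\le1/q.\tag{12}
$$

*Rounds with many customers.* Put $\Sigma=\mathbb E\sum_{k\le\nu}L_k^{1/3}$. Customers present at $\sigma_1$ are initial customers or belong to families founded by then. For $k\ge2$, customers present at $\sigma_k$ arrived during $(\sigma_{k-1},\sigma_k]$. Each of them belongs either to the tree of an orphan who arrived in this interval, or to the tree of a child born after $\sigma_{k-1}$ to a customer present at $\sigma_{k-1}$. The conditional expected number of the latter children is at most $bw$.

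Subadditivity of $x^{1/3}$, Lemma 4.1(i) and (7) now give
$$
\Sigma\le C(M+u)+Cw\,\mathbb E\nu<\infty.
$$
By (12), $\mathbb E\nu\le1/q+\ell^{-1/3}\Sigma$. For $\ell$ large enough in terms of $w$, it follows that $\Sigma\le C(M+u)+Cw/q$, with $C$ independent of $\ell$.

Finally, (11) and (12) yield
$$
\mathbb EO(w)\le C_w\Bigl(\frac{\log(2+\ell)}q+\Sigma\,\sup_{x>\ell}\frac{\log(2+x)}{x^{1/3}}\Bigr).
$$
The coefficient of $u$ in the resulting bound tends to $0$ as $\ell\to\infty$. □

PROOF OF THEOREM 5.1. Lemma 5.2 with $a_0=2$, together with (5), gives
$$
\mathbb EJ_K(\tau)\le CK^8(M+u).\tag{13}
$$
In the first bound of Corollary 3.1, choose $K_0$ so that, by (13), the terms with $K>K_0$ contribute at most $(M+u)/4$. Since $J_K\le J_{K_0}$ for $K\le K_0$,
$$
u\le\mu+\tfrac14(M+u)+C\,\mathbb EJ_{K_0}(\tau).
$$
Apply Lemma 5.2 to the last term. By Lemma 4.1(iii), we can choose $a_0$, independently of $\lambda$, so that the term containing $\delta$ contributes at most $(M+u)/4$. Then apply Lemma 5.3 with $w=K_0a_0/\eta$ and $\varepsilon$ small enough. This gives $u\le CM+3u/4$.

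Since $u$ is finite, $u\le CM$. Insert this in (13) and let $t_0\to\infty$. □

**6. The supercritical regime.** The Poisson assumption is not needed in this section. The input may be any stationary ergodic simple marked point process with intensity $\lambda\in(0,\infty)$, and $S$ then has the Palm law of the requirements. Given the input, the trajectories are independent as before. We include the whole input in $\mathcal F_0$ and take $\eta=1$.

Let $\phi(x)=\lambda(1-\mathbb Ee^{-xS/\mu})$. This function is bounded and strictly concave, with $\phi(0)=0$ and $\phi'(0+)=\rho$. If $\rho>1$, it has a unique positive fixed point $\gamma$. Moreover, $\phi(x)>x$ on $(0,\gamma)$ and $\phi(x)<x$ on $(\gamma,\infty)$.

THEOREM 6.1. *Assume $1<\rho\le\infty$. For every initial state, almost surely,*
$$
\lim_{t\to\infty}\frac{X(t)}t=\gamma\pi.
$$

REMARK 6.1. For exponential requirements with mean $1$, $\gamma=\lambda-\mu$, and Theorem 6.1 of [13] is recovered. In general $\gamma$ depends on the whole law of $S$, but not on $Q$ or on how $\mu$ is divided among the nodes.

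PROOF OF THEOREM 6.1. All asymptotic statements below hold almost surely.

*Step 1: every node fills linearly.* Choose $B\ge1$ with $\lambda\mathbb E(S;S\le B)>\mu$. The residual work of the customers with requirement at most $B$ is at least $(\lambda\mathbb E(S;S\le B)-\mu)t+o(t)$. It is also at most $BZ(t)$. Hence $\liminf Z(t)/t>0$. Lemma 3.1 at integer times and the conditional Borel–Cantelli lemma give
$$
\liminf_{t\to\infty}X_i(t)/t>0,\qquad1\le i\le n.\tag{14}
$$
In particular, $\ell_-=\liminf L(t)/t$ and $\ell_+=\limsup L(t)/t$ satisfy $0<\ell_-\le\ell_+\le\lambda$.

*Step 2: homogenization on average.* Fix $\varepsilon>0$. Choose $d$ large and $h>0$ small so that the following holds for every starting node. A trajectory visits $i$ during $[d,d+h]$ with probability at most $\pi_i+2\varepsilon$, and stays at $i$ throughout this interval with probability at least $\pi_i-2\varepsilon$.

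For $s\in h\mathbb N$, apply Hoeffding's inequality to the trajectories of the $L(s)=O(s)$ customers present at time $s$. For all large such $s$, at most $(\pi_i+2\varepsilon)L(s)+\varepsilon s$ of them visit $i$ during $[s+d,s+d+h]$. At least $(\pi_i-2\varepsilon)L(s)-\varepsilon s$ of them stay there throughout.

Let $D(t)$ be the number of departures in $(t-d-h,t]$. The number of arrivals in this interval is $o(t)$. Choosing $s$ with $t\in[s+d,s+d+h)$, we obtain
$$
|X_i(t)-\pi_iL(t)|\le(2\lambda+1)\varepsilon t+D(t)+o(t).\tag{15}
$$
Each departure contributes at most $d+h$ to $\int_0^tD(v)\,dv$, so this integral is $O(t)$. As $\varepsilon$ is arbitrary, $\int_0^t|X_i-\pi_iL|\,dv=o(t^2)$. Together with (14), this gives, for each $\beta\in(0,1)$,
$$
\int_{\beta t}^t\Bigl|\frac1{X_i(v)}-\frac1{\pi_iL(v)}\Bigr|\,dv\longrightarrow0.\tag{16}
$$

*Step 3: service received.* Let the $k$th arrival occur at time $\sigma_k$, with requirement $S_k$. For large $t$ and $\sigma_k\in[\beta t,t]$, this customer is present at time $t$ if and only if $S_k>A_k(t)$, where
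$$
A_k(t)=\int_{\sigma_k}^t\frac{\mu_{\xi_k(v)}}{X_{\xi_k(v)}(v)}\,dv .
$$
Put $f(i)=\mu_i/\pi_i$, so that $\sum_i\pi_if(i)=\mu$. By (16), uniformly over these $k$,
$$
A_k(t)=\int_{\sigma_k}^t\frac{f(\xi_k(v))}{L(v)}\,dv+o(1).
$$

For $\varepsilon>0$, set
$$
R_k=\sup_{x\ge0}\Bigl(\Bigl|\int_{\sigma_k}^{\sigma_k+x}\bigl(f(\xi_k(v))-\mu\bigr)dv\Bigr|-\varepsilon x\Bigr).
$$
The standard large deviation bound for a finite irreducible chain shows that the $R_k$ have uniformly exponential tails. Hence $\max_{\sigma_k\le t}R_k=o(t)$. Integration by parts gives
$$
\Bigl|\int_{\sigma_k}^t\frac{f(\xi_k(v))-\mu}v\,dv\Bigr|\le\frac{R_k+\varepsilon t}{\beta t}.
$$
Since $\varepsilon$ is arbitrary, we conclude that, uniformly over $\sigma_k\in[\beta t,t]$,
$$
\frac\mu{\ell_+}\log\frac t{\sigma_k}-o(1)\le A_k(t)\le\frac\mu{\ell_-}\log\frac t{\sigma_k}+o(1).\tag{17}
$$

*Step 4: identification of the rate.* By the ergodic theorem, $t^{-1}\sum_{\sigma_k\le t}\delta_{(\sigma_k/t,S_k)}$ converges weakly to $\lambda$ times the law of $(U,S)$, where $U$ is uniform on $[0,1]$ and independent of $S$. For every $x>0$, the curve $S=(\mu/x)\log(1/U)$ has probability zero, and
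$$
\lambda\,\mathbb P\bigl(S>(\mu/x)\log(1/U)\bigr)=\phi(x).
$$
Customers who arrived before $\beta t$ number at most $\lambda\beta t+o(t)$. Using (17) and letting $\beta\to0$, we get $\ell_+\le\phi(\ell_+)$ and $\ell_-\ge\phi(\ell_-)$. Since $\ell_->0$, this forces $\ell_+\le\gamma\le\ell_-$.

Thus $L(t)/t\to\gamma$. The number of departures by time $t$ is then $(\lambda-\gamma)t+o(t)$, so $D(t)=o(t)$. The theorem follows from (15). □

**7. The subcritical and critical regimes.** We return to Poisson input and to the conventions of Section 2. Since $\lambda_0$ is arbitrary, the next theorem covers every load $\rho\in(0,1]$.

THEOREM 7.1. *If $\rho\le1$, then $T<\infty$ almost surely for every initial state.*

(i) *If $\rho<1$, then $\mathbb E(T)\le C(1+L(0)+W(0))/(1-\rho)$. The state of the network converges in total variation to a unique stationary distribution $\mathbb P_*$, and*
$$
c(1-\rho)\le\mathbb P_*(L=0)\le1-\rho.
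$$

(ii) *If $\rho=1$, then $\mathbb E(T)=\infty$ for every nonempty initial state.*

PROOF. Theorem 5.1 shows that $I(T)<\infty$ almost surely. The process $Y$ is a nondegenerate Lévy process with nonpositive mean, so $\liminf Y(t)=-\infty$. On $\{T=\infty\}$, equation (1) would make $W$ negative. Hence $T<\infty$ almost surely.

Optional stopping in (1) gives $\mu(1-\rho)\mathbb E(T\wedge t)\le W(0)+\mathbb EI(T)$. This proves the bound on $\mathbb E(T)$ in (i). Whenever $\mathbb E(T)<\infty$, Wald's identity gives
$$
\mu(1-\rho)\,\mathbb E(T)=W(0)+\mathbb EI(T).\tag{18}
$$
This is impossible if $\rho=1$ and $W(0)>0$, which proves (ii).

Assume $\rho<1$, and let $\mathbb E_\circ$ refer to a start with one newly arrived customer. Averaging Theorem 5.1 over the mark of this customer gives $\mathbb E_\circ I(T)\le C$. The network regenerates whenever it empties. A cycle consists of an exponential idle period and an independent busy period, so its length has a density and finite mean $1/\lambda+\mathbb E_\circ(T)$. The limit theorem for regenerative processes gives convergence in total variation. By (18),
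$$
\mathbb P_*(L=0)=\frac1{1+\lambda\mathbb E_\circ(T)}=\frac{1-\rho}{1+b\,\mathbb E_\circ I(T)},
$$
which completes the proof. □

The next result compares the critical network with a single queue of capacity $\mu$. For that queue, the same statement holds with $W(0)$ in place of $\kappa$.

PROPOSITION 7.1. *Assume $\rho=1$ and $W(0)>0$, and put $\kappa=W(0)+\mathbb EI(T)<\infty$. Then*
$$
1-\mathbb Ee^{-sT}\sim\kappa\,\psi^{-1}(s),\qquad s\downarrow0.
$$
*If moreover $\mathbb E(S^2)<\infty$, then*
$$
\mathbb P(T>t)\sim\frac\kappa{\Gamma(1/2)}\Bigl(\frac2{\lambda\mathbb E(S^2)\,t}\Bigr)^{1/2},\qquad t\to\infty.
$$

PROOF. In (4), take $s=\psi(\theta)$ and $\tau=T\wedge t_0$, and let $t_0\to\infty$. This gives
$$
\frac{1-\mathbb Ee^{-sT}}\theta=\frac{1-e^{-\theta W(0)}}\theta+\mathbb E\int_0^Te^{-\theta W(t)-st}\,dI(t).
$$
The right-hand side tends to $\kappa$ as $\theta\downarrow0$. If $\mathbb E(S^2)<\infty$, then $\psi(\theta)\sim\lambda\mathbb E(S^2)\theta^2/2$. Karamata's Tauberian theorem gives the last assertion. □

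Spatial homogenization also holds in equilibrium near the critical load.

PROPOSITION 7.2. *As $\lambda\uparrow\lambda_c$, under $\mathbb P_*$, $L\to\infty$ and $X/L\to\pi$ in probability.*

PROOF. The regenerative formula and Theorems 5.1 and 7.1 give
$$
\mathbb P_*(Z\le K)=\bigl(1+\lambda\mathbb E_\circ J_K(T)\bigr)\,\mathbb P_*(L=0)\le CK^8(1-\rho).
$$
Since $L\ge Z-1$, it follows that $L\to\infty$ in probability.

Fix $d>0$. In the stationary network, the numbers of arrivals and of departures in $(0,d]$ both have mean $\lambda d$. They are therefore negligible compared with $L(0)$. Apply the weak law of large numbers to the trajectories of the customers present at time $0$. Each $X_i(d)/L(d)$ is then within $\max_j|e^{dQ}(j,i)-\pi_i|+o(1)$ of $\pi_i$, in probability. Stationarity and $d\to\infty$ conclude the proof. □

Finally, tightness for $\rho<1$ does not depend on the Poisson assumption. The proof uses the backward scheme of Loynes [12].

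PROPOSITION 7.3. *Let the input be stationary and ergodic as in Section 6, with $\rho<1$. If the network starts empty, then $L(t)$ converges in distribution to an almost surely finite limit.*

PROOF. For fixed trajectories, adding customers lowers all speeds, and hence increases all residual requirements at later times. The population at time $t$ of the network started empty at time $s$ therefore increases, as $s\downarrow-\infty$, to a stationary process $L^*(t)\le\infty$. If $L^*$ is finite at one time, it is finite at all later times. By ergodicity, $\mathbb P(L^*(0)<\infty)$ is $0$ or $1$. For the network started empty at time $0$, $L(t)$ converges in distribution to $L^*(0)$.

Suppose that $L^*(0)=\infty$ almost surely, so that $L(t)\to\infty$ in probability. Let $B_i(t)$ count the customers present at time $t$ whose trajectory is at $i$ at time $t+1$. It dominates a binomial variable with parameters $L(t)$ and $p$, so it also tends to infinity in probability.

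If $X_i(t+1)=0$, all these customers leave during $(t,t+1]$. Writing $D_1(t)$ for the number of departures in that interval, we have for every $k\ge1$
$$
\mathbb P(X_i(t+1)=0)\le\mathbb P(B_i(t)\le k)+\mathbb ED_1(t)/k.
$$
Since $\int_0^t\mathbb ED_1(s)\,ds\le\lambda(t+1)$, it follows that $\limsup\mathbb EI(t)/t\le\mu\lambda/k$ for every $k$. But (1) gives $\mathbb EI(t)\ge\mu(1-\rho)t$, a contradiction. □
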